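\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\shifto}{\mathrm{shift}^{\circ}}
\newcommand{\fixo}{\mathrm{fix}^{\circ}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\APX}{\textsf{APX}}
\newcommand{\SUBEXP}{\textsf{SUBEXP}}
\newcommand{\MinCU}{\textsc{MinCU}}
\newcommand{\MaxCU}{\textsc{MaxCU}}
\newcommand{\D}{\mathcal{D}}
\hideLIPIcs
\title{Untangling Circular Drawings: Approximability and Parameterized Complexity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
A straight-line circular drawing $\delta_G$ of an $n$-vertex outerplanar graph $G$ is untangled by shifting vertices on the circle until no crossing is left. Bhore, Li, N\"ollenburg, Rutter and Wu proved that computing the minimum number $\shifto(\delta_G)$ of shifted vertices is \NP-hard, and they solved the case in which one edge takes part in all crossings. We strengthen the first result and extend the second. Minimizing the number of shifted vertices is \APX-hard already for trees of radius two, and it can be approximated within a factor of $4$, or $2$ if $G$ is connected. For maximizing the number of vertices that stay fixed, the best ratio achievable in polynomial time is $n^{\Theta(1/\log\log n)}$. Here the lower bound holds for trees and assumes that \NP\ has no subexponential algorithms. Moreover, if $k$ edges cover all crossings, then a minimum untangling can be computed in $2^{O(k)}n^{O(1)}$ time, which is optimal under the Exponential Time Hypothesis. In particular, the problem is fixed-parameter tractable in the number of crossings. This answers a question of Bhore et al.
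\end{abstract}

\section{Introduction}
Outerplanar graphs are exactly the graphs that can be drawn without crossings when the vertices are placed on a circle and the edges are chords. If such a graph changes over time, its drawing may acquire crossings, and one would like to repair the drawing while disturbing few vertices. Bhore, Li, N\"ollenburg, Rutter and Wu~\cite{BLNRW} formalized this task as \textsc{Circular Untangling} and proved that it is \NP-complete. In this paper, we ask how hard the problem is beyond that: how well it can be approximated, and whether it becomes tractable when the drawing has few crossings.

\subparagraph*{Related Work.}
When vertices may move anywhere in the plane, minimizing the number of moves is \NP-hard and hard to approximate~\cite{Goaoc}, and $\Omega(n^{1/4})$ vertices of a planar graph can always stay fixed~\cite{Bose}. For the circular problem, Bhore et al.~\cite{BLNRW} gave a reduction from \textsc{3-Partition} to drawings of cycles that share one vertex. They also showed that $\lfloor\sqrt{n-2}\rfloor+2$ vertices can always stay fixed, which gives an $O(\sqrt n)$-approximation of the number of fixed vertices. For \emph{almost-planar} drawings, where one edge covers all crossings, they found an exact $O(n^2)$-time algorithm. They asked for generalizations of this case and for the parameterized complexity with respect to the number of crossings or of components. We know of no later progress on these questions.

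Two problems from phylogenetics are closely related. The first is \emph{convex recoloring} of paths. It is \NP-hard even if every color occurs at most twice~\cite{KK}, and Moran and Snir~\cite{MS} approximate it within a factor of $2$ by means of penalties. The second asks to delete few leaves of a rooted tree so that the tree fits a given order of its leaves. Fernau, Kaufmann and Poths~\cite{FKP} treat it as a hitting set problem. Bulteau, Gambette and Seminck~\cite{BGS} show that it is \NP-complete, polynomial for bounded degree, and fixed-parameter tractable in a parameter below the number of deleted leaves. We point out below where we build on these works.

\subparagraph*{Preliminaries and Problem Definition.}
Throughout, $G=(V,E)$ is an outerplanar graph with $n$ vertices, and logarithms are binary. A \emph{drawing} $\delta_G$ is a circular drawing, which we identify with a cyclic order of $V$. It is \emph{planar} if no two edges cross, and \emph{$k$-almost-planar} if it becomes planar after deleting at most $k$ edges. We write $\crs$ for the number of crossing pairs of edges, $c$ for the number of components, and $\Delta$ for the maximum degree. Two disjoint sets $A,B\subseteq V$ \emph{alternate} if some $a,a'\in A$ and $b,b'\in B$ occur in the cyclic order $a,b,a',b'$. The Jordan curve theorem gives the following.

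\begin{observation}\label{obs:alt}
If two disjoint sets $A,B$ alternate and induce connected subgraphs, then an edge of $G[A]$ crosses an edge of $G[B]$.
\end{observation}

A set $S\subseteq V$ is \emph{fixable} if some planar drawing of $G$ induces the same cyclic order on $S$ as $\delta_G$ does. Subsets of fixable sets are fixable. Let $\fixo(\delta_G)$ be the maximum size of a fixable set. The vertices that an untangling does not move form a fixable set, and given a fixable set, it suffices to move every other vertex once. The \emph{circular shifting number} is therefore $\shifto(\delta_G)=n-\fixo(\delta_G)$. \textsc{Circular Untangling} asks whether $\shifto(\delta_G)\le K$. It has two optimization versions.

\begin{problem}[\underline{\textsc{Minimum Circular Untangling (MinCU)}}]
Given $\delta_G$, find a fixable set $S$ that minimizes the number $n-|S|$ of moved vertices.
\end{problem}

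\begin{problem}[\underline{\textsc{Maximum Circular Untangling (MaxCU)}}]
Given $\delta_G$, find a fixable set $S$ that maximizes the number $|S|$ of fixed vertices.
\end{problem}

Let $\SUBEXP=\bigcap_{\eta>0}\mathrm{DTIME}(2^{n^\eta})$. The Exponential Time Hypothesis (ETH) implies $\NP\not\subseteq\SUBEXP$.

\subparagraph*{Contributions.}
In Section~\ref{sec:hard}, we show that on trees \MinCU\ is \APX-hard and \MaxCU\ is hard to approximate within $n^{\gamma/\log\log n}$ for some $\gamma>0$. After characterizing fixable sets in Section~\ref{sec:char}, we match the second bound in Section~\ref{sec:max}, up to the constant in the exponent, for all outerplanar graphs. Section~\ref{sec:min} gives constant-factor approximations for \MinCU, which is thus \APX-complete. In Section~\ref{sec:fpt}, we untangle $k$-almost-planar drawings optimally in $2^{O(k)}n^{O(1)}$ time, and all drawings in $2^{O(c+\sqrt{\crs})}n^{O(1)}$ time.

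\section{Complexity of Circular Untangling on Trees}\label{sec:hard}

This section contains our two lower bounds. A \emph{spider} is a tree $G$ with a \emph{center} $r$ such that every component of $G-r$, called a \emph{leg}, has at most two vertices.

\begin{theorem}\label{thm:apx}
\MinCU\ is \APX-hard on spiders. Under ETH, it cannot be solved on spiders in $2^{o(n)}$ time.
\end{theorem}

\begin{theorem}\label{thm:lower}
Unless $\mathsf{P}=\NP$, \MaxCU\ on trees has no polynomial-time constant-factor approximation. Unless $\NP\subseteq\SUBEXP$, there is a constant $\gamma>0$ such that it has no polynomial-time $n^{\gamma/\log\log n}$-approximation.
\end{theorem}

Untangling a spider around a fixed center amounts to convex recoloring with each color occurring at most twice. Plain \NP-hardness on spiders is thus implicit in~\cite{KK}, and our gadgets are in the spirit of~\cite{KK,BGS}. We need a reduction that has linear size and preserves a gap.

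\subsection{Proof of Theorem~\ref{thm:apx}}

Let $H$ be a graph on $\{1,\dots,h\}$ with $m\ge1$ edges and no isolated vertices, and let $\tau(H)$ be its vertex cover number.

\subparagraph*{Construction.}
The spider $G$ has a leg $\{a_u,b_u\}$ for every vertex $u$ of $H$, a leg $\{e_u,e_v\}$ for every edge $e=uv$ of $H$, and legs $\{z_1\},\dots,\{z_{h-1}\}$. Thus $n=3h+2m$. Let $W_u$ be the sequence that starts with $a_u$, lists the vertices $e_u$ for all edges $e$ at $u$, and ends with $b_u$. The drawing $\delta_G$ is
\[ r,\;W_1,\;z_1,\;W_2,\;z_2,\;\dots,\;z_{h-1},\;W_h . \]

\begin{lemma}\label{lem:spider}
We have $\shifto(\delta_G)=m+\tau(H)$, and some maximum fixable set contains $r$.
\end{lemma}
\begin{proof}
A set $S$ is fixable if and only if any two vertices of $S$ on the same leg are consecutive in the cyclic order of $S$. This is necessary by Observation~\ref{obs:alt}, because a leg and its complement are both connected. It is sufficient because we can insert the missing vertices so that every leg is consecutive. Then the edges inside legs are uncrossed, and all other edges share $r$.

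Let $U$ be a vertex cover of $H$. Move $b_u$ for every $u\in U$. For every edge $e$, keep one vertex $e_u$ with $u\in U$ and move the other one. The only two-vertex legs that stay entirely fixed are the $\{a_v,b_v\}$ with $v\notin U$, and all vertices between $a_v$ and $b_v$ move. Hence $m+|U|$ moves suffice, and $r$ stays fixed.

Conversely, let $S$ be fixable. We may assume that $r\in S$: adding $r$ separates at most one leg, and in that case we exchange a vertex of this leg for $r$. So if a two-vertex leg lies in $S$, then no vertex of $S$ lies between its vertices in the displayed order. Let $U=\{u:\{a_u,b_u\}\not\subseteq S\}$, and let $m_i$ be the number of edges of $H$ whose leg has exactly $i$ vertices in $S$. If $e_u\in S$, then $u\in U$. Adding at most $m_0$ vertices to $U$ therefore gives a vertex cover. If $e_u,e_v\in S$ with $u<v$, then $z_u\notin S$. Distinct edges of this kind span disjoint intervals, so they yield distinct vertices $z_u$. Therefore
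\[ n-|S|\;\ge\;|U|+2m_0+m_1+m_2\;=\;m+|U|+m_0\;\ge\;m+\tau(H).\qedhere \]
\end{proof}

The proof turns an untangling with $m+t$ moves into a vertex cover of size at most $t$. If $H$ has maximum degree $3$, then $m\le3\tau(H)$, so this is an L-reduction from an \APX-complete problem~\cite{AK}. Under ETH, \textsc{Vertex Cover} has no $2^{o(h+m)}$-time algorithm~\cite{IPZ}, and $n=3h+2m$. This proves Theorem~\ref{thm:apx}.

\subsection{Proof of Theorem~\ref{thm:lower}}

There is a constant $\varepsilon_0\in(0,1)$ for which it is \NP-hard to distinguish $\tau(H)\le\kappa$ from $\tau(H)\ge(1+\varepsilon_0)\kappa$, given $\kappa$ and a graph $H$ of maximum degree $3$~\cite{CC}. We may assume that $m/3\le\kappa\le h$. Then $h\le2m\le6\kappa$ and $n\le24\kappa$. Set $p=n-m-\kappa>0$ and $\varepsilon=\varepsilon_0/24$. By Lemma~\ref{lem:spider}, it is \NP-hard to distinguish
\begin{equation}\label{eq:gap}
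\fixo(\delta_G)\ge p\qquad\text{from}\qquad\fixo(\delta_G)\le(1-\varepsilon)p .
\end{equation}
We amplify this gap by taking powers, a standard technique (see, e.g.,~\cite{KMR}). The product that suits drawings is the rooted product of graphs~\cite{GM}.

\subparagraph*{Construction.}
Let $\delta_1,\delta_2$ be drawings of trees $G_1,G_2$, and let $r$ be a vertex of $G_2$. The tree $G_1\circ G_2$ consists of a copy $X_v$ of $G_2$ for every vertex $v$ of $G_1$. For every edge $uv$ of $G_1$, an edge joins the copies of $r$ in $X_u$ and $X_v$. The drawing $\delta_1\circ\delta_2$ arises from $\delta_1$ by replacing each $v$ with the vertices of $X_v$, listed as in $\delta_2$ starting from $r$.

\begin{lemma}\label{lem:product}
If a maximum fixable set of $\delta_2$ contains $r$, then $\fixo(\delta_1\circ\delta_2)=\fixo(\delta_1)\cdot\fixo(\delta_2)$.
\end{lemma}
\begin{proof}
Let $S_1$ and $S_2\ni r$ be maximum fixable sets, witnessed by planar drawings $\delta_1'$ and $\delta_2'$. In $\delta_1'\circ\delta_2'$, each copy is a crossing-free arc that other edges touch only at its first vertex, and the edges between copies are arranged as in $\delta_1'$. So this drawing is planar. Since $r\in S_2$, the drawings $\delta_2$ and $\delta_2'$, read from $r$, induce the same linear order on $S_2$. Hence the copies of $S_2$ in the trees $X_v$ with $v\in S_1$ together form a fixable set.

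Conversely, let $S$ be fixable in $\delta_1\circ\delta_2$, witnessed by $\delta'$. Restricting $\delta'$ to $X_v$ shows that $|S\cap X_v|\le\fixo(\delta_2)$. Choose a representative in every $X_v$, taking it from $S$ whenever possible. The order of the representatives in $\delta'$ defines a drawing of $G_1$. It is planar by Observation~\ref{obs:alt}, since disjoint edges $uv$ and $u'v'$ give disjoint connected sets $X_u\cup X_v$ and $X_{u'}\cup X_{v'}$. It agrees with $\delta_1$ on $\{v:S\cap X_v\ne\emptyset\}$, so this set has at most $\fixo(\delta_1)$ elements.
\end{proof}

Let the spider in~\eqref{eq:gap} have $s$ vertices, and define $\delta^{1}=\delta_G$ and $\delta^{t}=\delta^{t-1}\circ\delta_G$. Then $\delta^t$ is a drawing of a tree with $N=s^t$ vertices. By Lemmas~\ref{lem:spider} and~\ref{lem:product}, $\fixo(\delta^t)=\fixo(\delta_G)^t$. With $\lambda=-\log(1-\varepsilon)>0$, any approximation of $\fixo(\delta^t)$ with ratio below $2^{\lambda t}$ decides~\eqref{eq:gap}. Taking $t$ constant proves the first claim.

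For the second claim, suppose that a polynomial-time $N^{\gamma/\log\log N}$-approximation exists for every $\gamma>0$. Fix $\eta>0$, and take $\gamma=\eta\lambda/2$ and $t=\lceil s^\eta\rceil$. Then $\log\log N\ge\log t\ge\eta\log s$, so the ratio is at most $2^{\gamma t/\eta}=2^{\lambda t/2}$. We can thus decide~\eqref{eq:gap} in time $N^{O(1)}=2^{O(s^\eta\log s)}$. As $\eta$ is arbitrary, $\NP\subseteq\SUBEXP$. This proves Theorem~\ref{thm:lower}.

\section{A Characterization of Fixable Sets}\label{sec:char}

From now on, we cut the circle at an arbitrary point and regard $\delta_G$ as a linear order on $V$. An \emph{interval} is a set of consecutive vertices, and the \emph{hull} of a set is the smallest interval containing it. If two disjoint sets have intersecting hulls, then a vertex of one set lies between two vertices of the other. We identify components with their vertex sets.

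\begin{lemma}\label{lem:comp}
A set $S$ is fixable if and only if, for every component $C$, the set $S\cap C$ is fixable in the drawing of $C$, and no two of these sets alternate.
\end{lemma}
\begin{proof}
Necessity follows from Observation~\ref{obs:alt}. For sufficiency, we use induction on the number of components. A component that avoids $S$ can be inserted anywhere as a crossing-free arc. If there is none, choose $C$ such that $S\cap C$ has a shortest hull. This hull contains no vertex of another set $S\cap C'$, as otherwise it would contain all of $S\cap C'$, which would then have a shorter hull. Take a planar drawing of $G-C$ that witnesses $S\setminus C$. At the place of the hull, insert as one arc a planar drawing of $C$ that witnesses $S\cap C$, read from $\min(S\cap C)$.
\end{proof}

It is known that the planar drawings of a connected graph can be encoded by a PQ-tree~\cite{BL}; see, e.g.,~\cite{ADN}. We prove the form that we need. Let $C$ be a component and $r\in C$. A \emph{block} is a bridge or a maximal $2$-connected subgraph, and its \emph{top} is its vertex closest to $r$. Every $2$-connected outerplanar graph has a unique Hamiltonian cycle~\cite{Syslo}. The rooted tree $T_r$ has leaf set $C$, root $P_r$, and the following inner nodes.
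\begin{itemize}
\item For every vertex $x$, there is a \emph{P-node} $P_x$. Its children are the leaf $x$ and the nodes $Q_B$ of the blocks $B$ with top $x$.
\item For every block $B$, there is a \emph{Q-node} $Q_B$. If $B$ has top $x$ and Hamiltonian cycle $x,y_1,\dots,y_t$ (with $t=1$ for a bridge), then the children of $Q_B$ are $P_{y_1},\dots,P_{y_t}$, in this order.
\end{itemize}
Let $L(\nu)$ be the set of leaves below a node $\nu$. A sequence of children of a Q-node is \emph{monotone} if it follows their order or its reverse. A set $S\subseteq C$ is \emph{consistent} with $T_r$ if the following holds at every inner node $\nu$.
\begin{description}
\item[(P)] The nonempty sets $S\cap L(\mu)$, for the children $\mu$ of $\nu$, have pairwise disjoint hulls.
\item[(Q)] If $\nu$ is a Q-node, then these hulls, read from left to right, belong to a monotone sequence of children.
\end{description}
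Subsets of consistent sets are consistent.

\begin{lemma}\label{lem:pq}
Let $\emptyset\ne S\subseteq C$. If $S$ is consistent with some $T_r$, then $S$ is fixable. If $S$ is fixable, then $S$ is consistent with $T_r$ for $r=\min S$.
\end{lemma}
\begin{proof}
In a planar drawing, every cycle appears in its own order, up to reversal. This follows by applying Observation~\ref{obs:alt} to one edge of the cycle and the rest of the cycle.

Let $S$ be consistent with $T_r$. By permuting the children of P-nodes and reversing those of Q-nodes, we obtain a leaf order that agrees with $\delta_G$ on $S$. We show that it is planar. Every block appears in the cyclic order of its Hamiltonian cycle. This is its order in every planar drawing, so no two of its edges cross.

Now let $e$ and $e'$ be disjoint edges in different blocks $B$ and $B'$, and let $\nu$ and $\nu'$ be the lowest common ancestors of their respective ends. The inner nodes on the paths from $\nu$ to the ends of $e$ all belong to $\{Q_B\}\cup\{P_y:y\in e\}$. This set is disjoint from the corresponding set for $e'$, which contains $\nu'$. By symmetry, assume that $\nu'$ is not an ancestor of $\nu$. Then $L(\nu')$ contains both ends of $e'$ and no end of $e$. As $L(\nu')$ is consecutive in the leaf order, the edges do not cross.

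Conversely, take a planar drawing that witnesses $S$ and read it from $r=\min S$. It induces the same linear order on $S$ as $\delta_G$. For every inner node $\nu\ne P_r$, both $L(\nu)$ and $C\setminus L(\nu)$ are connected, and $r\notin L(\nu)$. So $L(\nu)$ is an interval of this drawing, which gives~(P). The Hamiltonian cycle of a block $B$ appears in its own order, and the top of $B$ lies outside $L(Q_B)$. This gives~(Q).
\end{proof}

Both proofs are constructive. In polynomial time, we can thus test whether a set is fixable and, if it is, find the corresponding untangling.

\section{A Tight Approximation of the Number of Fixed Vertices}\label{sec:max}

We now show that Theorem~\ref{thm:lower} is optimal up to the value of $\gamma$.

\begin{theorem}\label{thm:upper}
\MaxCU\ has a polynomial-time $n^{(4+o(1))/\log\log n}$-approximation.
\end{theorem}

We use the following result as a subroutine.

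\begin{theorem}[Bar-Noy et al.~\cite{BBFNS}]\label{thm:jisp}
Suppose that each of a set of jobs has a list of intervals with nonnegative profits. In polynomial time, one can select pairwise disjoint intervals, at most one per job, whose total profit is at least half the maximum.
\end{theorem}

Applying Theorem~\ref{thm:jisp} at every P-node would lose a factor of $2$ on each level of the tree. We arrange that a loss occurs only on subproblems that are much smaller than the current one. Assume that $n\ge16$, and set
\[ q=\lfloor\tfrac12\log\log n\rfloor,\qquad d=2^q\le\sqrt{\log n},\qquad D=(8d)^q,\qquad\beta=2/q . \]
Then $d^\beta=4$, $D^\beta\ge8d$, and $(D+1)^{2d}=2^{O(\sqrt{\log n}\,(\log\log n)^2)}=n^{o(1)}$. Fix a tree $T_r$. For a node $\nu$ and an interval $I$, let $\ell(\nu,I)=|L(\nu)\cap I|$, and let $\opt(\nu,I)$ be the maximum size of a consistent subset of $L(\nu)\cap I$.

\begin{lemma}\label{lem:approx}
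In polynomial time, we can compute for all $\nu$ and $I$ with $\ell(\nu,I)\ge1$ a consistent set $A(\nu,I)\subseteq L(\nu)\cap I$ of size at least $\opt(\nu,I)/\ell(\nu,I)^\beta$.
\end{lemma}
\begin{proof}
We proceed bottom-up and put $A(\nu,I)=\emptyset$ if $\ell(\nu,I)=0$. Leaves are trivial. For an inner node $\nu$, we assign pairwise disjoint intervals $J_\mu\subseteq I$ to some children $\mu$ and return the union of the sets $A(\mu,J_\mu)$. Call $|A(\mu,J_\mu)|$ the \emph{profit} of $J_\mu$. Let $\ell=\ell(\nu,I)$, and let $S$ attain $\opt(\nu,I)$.

\medskip\noindent\textbf{Case 1: $\nu$ is a Q-node.}
We find a monotone assignment of maximum profit by dynamic programming over prefixes of $I$ and of the sequence of children, in both directions. The hulls of the sets $S\cap L(\mu)$ form such an assignment. By induction, its profit is at least $|S|/\ell^\beta$.

\medskip\noindent\textbf{Case 2: $\nu$ is a P-node.}
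A child $\mu$ is \emph{heavy} if $\ell(\mu,I)>\ell/d$, and \emph{light} otherwise. There are fewer than $d$ heavy children. Partition $I$ into at most $D$ intervals, called \emph{cells}, each containing at most $\lceil\ell/D\rceil$ vertices of $L(\nu)$. A \emph{zone} is either a subinterval of $I$ or a union of at most $d$ runs of consecutive cells. There are at most $n^2+(D+1)^{2d}$ zones. For every zone $Z$, we perform two steps.
\begin{enumerate}
\item Assign disjoint intervals contained in $I\setminus Z$ to heavy children, with maximum profit. Dynamic programming over prefixes of $I$ and sets of heavy children does this in $2^dn^{O(1)}=n^{O(1)}$ time.
\item Assign disjoint intervals contained in $Z$ to light children, using Theorem~\ref{thm:jisp}.
\end{enumerate}
Each zone yields a consistent set, and $A(\nu,I)$ is the largest of them.

For the analysis, call the hulls of the nonempty sets $S\cap L(\mu)$ with $\mu$ heavy the \emph{heavy hulls}. Removing them from $I$ leaves at most $d$ maximal intervals, the \emph{gaps}. By~(P), the set $S\cap L(\mu)$ of a light child lies within one gap. Let $Z_0$ be the union of the cells that are contained in a gap. These cells form at most one run in each gap, so $Z_0$ is a zone. The rest of a gap consists of at most two \emph{remnants}, each being the intersection of the gap with a cell that is not contained in it. Such a cell also contains an end of a heavy hull, which is a vertex of $L(\nu)$. Hence a remnant contains at most $\lceil\ell/D\rceil-1<\ell/D$ vertices of $L(\nu)$.

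Write $|S|=a+b_1+b_2$, where $a$ counts the vertices of $S$ below heavy children, $b_1$ counts those in $Z_0$, and $b_2$ counts those in remnants. If $Z$ is $Z_0$ or a remnant, then the heavy hulls are feasible in Step~1, so this step gains at least $a/\ell^\beta$.

For $Z=Z_0$, the hulls of the sets $S\cap L(\mu)\cap Z_0$ are feasible in Step~2, since each lies in one run. A light child has at most $\ell/d$ leaves in $I$. By induction, Step~2 gains at least
\[ \frac12\cdot\frac{b_1}{(\ell/d)^\beta}=\frac{2b_1}{\ell^\beta}. \]
If $b_2>0$, then some remnant $Z$ contains at least $b_2/(2d)$ vertices of $S$. For this zone, the hulls of the sets $S\cap L(\mu)\cap Z$ show that Step~2 gains at least
\[ \frac12\cdot\frac{b_2/(2d)}{(\ell/D)^\beta}\ge\frac{2b_2}{\ell^\beta}. \]
Thus $|A(\nu,I)|\ge(a+2\max\{b_1,b_2\})/\ell^\beta\ge|S|/\ell^\beta$.
\end{proof}

It remains to combine the components, whose fixed vertices may be nested.

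\begin{lemma}\label{lem:flat}
Every fixable set $S$ has a subset $S'$ of size at least $|S|/(2\lceil\log n\rceil+2)$ such that the nonempty sets $S'\cap C$, over all components $C$, have pairwise disjoint hulls.
\end{lemma}
\begin{proof}
Number the vertices from $0$, and assign each nonempty set $S\cap C$ to the shortest interval $[i2^j,(i+1)2^j)$ that contains it. At most $\lceil\log n\rceil+1$ lengths occur. Keep the sets of the length that accounts for the most vertices. If this length is $1$, we are done. Otherwise, every kept set meets both halves of its interval. Restrict all sets to their left halves or all to their right halves, whichever retains more vertices. Suppose that two restricted sets have intersecting hulls. Then they belong to the same interval, and a vertex of one lies between two vertices of the other. The former set also meets the opposite half, so the two original sets alternate. This contradicts Lemma~\ref{lem:comp}.
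\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:jisp} with the components as jobs. The profit of an interval $I$ for a component $C$ is the largest size of $A(P_r,I)$ over the trees $T_r$ with $r\in C$. By Lemmas~\ref{lem:comp} and~\ref{lem:pq}, the union of the selected sets is fixable. Let $S'$ be obtained from a maximum fixable set by Lemma~\ref{lem:flat}. By Lemmas~\ref{lem:pq} and~\ref{lem:approx}, the hulls of the sets $S'\cap C$ have total profit at least $|S'|/n^\beta$. The ratio is therefore at most $4(\lceil\log n\rceil+1)\,n^\beta=n^{(4+o(1))/\log\log n}$.
\end{proof}

\section{A Constant-Factor Approximation of the Circular Shifting Number}\label{sec:min}

The number of moved vertices is much easier to approximate. Together with Theorem~\ref{thm:apx}, the next result shows that \MinCU\ is \APX-complete.

\begin{theorem}\label{thm:min}
\MinCU\ has a polynomial-time $4$-approximation, and a polynomial-time $2$-approximation if $G$ is connected. \textsc{Circular Untangling} can be solved in $4^Kn^{O(1)}$ time.
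\end{theorem}

As in~\cite{FKP}, small obstructions reduce the problem to a hitting set problem.

\begin{lemma}\label{lem:four}
Every non-fixable set $S$ contains a non-fixable set of at most four vertices.
\end{lemma}
\begin{proof}
If the parts of $S$ in two components alternate, four vertices witness this. Otherwise, by Lemmas~\ref{lem:comp} and~\ref{lem:pq}, some $S\cap C$ is inconsistent with $T_r$ for $r=\min(S\cap C)$. A violation of~(P) is witnessed by three vertices. So is a violation of~(Q), since a non-monotone sequence of distinct numbers contains a non-monotone triple. These three vertices and $r$ form a set that has minimum $r$ and is inconsistent with $T_r$. By Lemma~\ref{lem:pq}, it is not fixable.
\end{proof}

Start with $S=V$ and remove such sets until $S$ is fixable. The removed sets are disjoint, and every untangling moves a vertex of each, so this is a $4$-approximation. Branching on the vertex to be moved gives the running time $4^Kn^{O(1)}$.

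For connected graphs, we extend the penalties of Moran and Snir~\cite{MS} from a flat partition into colors to PQ-trees. A \emph{layout} of $T_r$ assigns a possibly empty interval $I_\nu$ to every node. The interval of a child must be contained in that of its parent, and the nonempty intervals of the children of a Q-node must be disjoint and in monotone order. The children of a P-node may overlap. A vertex $x$ \emph{pays} one unit if $x\notin I_x$. It pays one more unit for every node $\mu$ such that $x\in I_\mu$ and $x$ lies below a sibling of $\mu$. The \emph{penalty} is the total payment.

\begin{lemma}\label{lem:penalty}
The vertices that pay nothing in a layout form a fixable set. For some $r$, the tree $T_r$ has a layout with penalty at most $2\,\shifto(\delta_G)$.
\end{lemma}
\begin{proof}
The non-paying leaves below a node $\mu$ lie in $I_\mu$, and $I_\mu$ contains no non-paying leaf below a sibling of $\mu$. This gives~(P), and~(Q) holds by the definition of a layout. So Lemma~\ref{lem:pq} applies.

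Let $S$ be a maximum fixable set, let $r=\min S$, and let $I_\nu$ be the hull of $S\cap L(\nu)$. This is a layout, and by~(P) the vertices of $S$ pay nothing. Consider $x\notin S$. Among the nodes $\mu$ such that $x$ lies below a sibling of $\mu$, none is an ancestor of another. By~(P), their intervals are pairwise disjoint. So $x$ pays at most two units.
\end{proof}

Charge the payments caused by $\mu$ to the node $\mu$. This charge depends only on $I_\mu$. We can therefore compute, bottom-up, the least charge in the subtree of $\nu$ for each choice of $I_\nu$. The children of a P-node are optimized independently, and Q-nodes are handled as in Case~1 of Lemma~\ref{lem:approx}. Trying every $r$ yields a layout of minimum penalty. The number of paying vertices is at most the penalty, which proves Theorem~\ref{thm:min}.

\section{Untangling $k$-Almost-Planar Drawings}\label{sec:fpt}

A drawing with a single crossing may need $n/2-1$ moves~\cite{BLNRW}, so Theorem~\ref{thm:min} does not give an efficient exact algorithm for drawings with few crossings. The next two theorems do.

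\begin{theorem}\label{thm:k}
A minimum untangling of a $k$-almost-planar drawing can be computed in $2^{O(k)}n^{O(1)}$ time. In particular, \textsc{Circular Untangling} is fixed-parameter tractable in the number of crossings.
\end{theorem}

\begin{theorem}\label{thm:cr}
A minimum untangling can be computed in $2^{O(c+\min\{\sqrt{\crs},\,\Delta\})}n^{O(1)}$ time.
\end{theorem}

In a tree, $k,\Delta\le n$ and $\crs\le n^2$. Under ETH, Theorem~\ref{thm:apx} therefore rules out the running times $2^{o(k)}n^{O(1)}$, $2^{o(\sqrt{\crs})}n^{O(1)}$ and $2^{o(\Delta)}n^{O(1)}$, even for $c=1$. For $k=1$, the algorithm of~\cite{BLNRW} remains faster than ours.

Both theorems rest on one dynamic program. Define the \emph{overlap} $\omega$ as the largest number of children $\mu$ of one P-node, in any tree $T_r$, such that the hulls of the sets $L(\mu)$ have a common vertex.

\begin{lemma}\label{lem:overlap}
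A $k$-almost-planar drawing satisfies $\omega\le\min\{2k+3,\;2\sqrt{2\,\crs}+3,\;\Delta+1\}$.
\end{lemma}
\begin{proof}
The node $P_x$ has at most $\Delta+1$ children. For a child $Q_B$, let $\alpha_B$ be the shortest arc of the circle that contains $L(Q_B)$ and avoids $x$, and let $G_B=G[L(Q_B)\cup\{x\}]$. The graphs $G_B$ are edge-disjoint. If $\alpha_B$ and $\alpha_{B'}$ intersect, then, up to symmetry, $L(Q_B)$ alternates with $L(Q_{B'})\cup\{x\}$. By Observation~\ref{obs:alt}, an edge of $G_B$ then crosses an edge of $G_{B'}$. So if $w$ of the arcs share a point, then $\binom w2\le\crs$, and at least $w-1$ edges must be deleted to remove all crossings. Hence $w\le1+\min\{k,\sqrt{2\,\crs}\}$.

The hull of $L(Q_B)$ contains a vertex $p$ only if $\alpha_B$ contains $p$ or the point where we cut the circle. This accounts for at most twice the above number of children, and the leaf $x$ adds one.
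\end{proof}

The following lemma extends the dynamic program of~\cite{BGS} for bounded degree to bounded overlap, to Q-nodes, and to nested components.

\begin{lemma}\label{lem:dp}
Given $W\subseteq V$, a largest fixable subset of $W$ can be found in $2^{O(c+\omega)}n^{O(1)}$ time.
\end{lemma}
\begin{proof}
For a set $\D$ of components and an interval $I$, let $g(\D,I)$ be the maximum size of a fixable subset of $W\cap I\cap\bigcup\D$. Next, let $\nu$ be a node of a tree $T_r$ of a component outside $\D$, and let $i\le j$ be vertices. Let $f(\nu,i,j,\D)$ be the maximum of $|S|+|S'|$, where
\begin{itemize}
\item $S\subseteq W\cap L(\nu)$ is consistent, with $\min S=i$ and $\max S=j$, and
\item $S'\subseteq W\cap\bigcup\D$ is fixable, and each nonempty set $S'\cap C$ with $C\in\D$ lies between two consecutive vertices of $S$.
\end{itemize}
If there is no such pair, the value is $-\infty$.

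Consider a nonempty fixable set with first vertex $r$. Let $C$ be the component of $r$, and let $j$ be the last vertex of the set in $C$. The part of the set in any other component lies either between two consecutive vertices of its part in $C$, or after $j$. By Lemmas~\ref{lem:comp} and~\ref{lem:pq}, $g(\D,I)$ is thus the maximum of $0$ and the values
\[ f(P_r,r,j,\D_1)+g(\D_2,\{v\in I:v>j\}), \]
where $C\in\D$, the vertices $r\le j$ lie in $C\cap I$, the node $P_r$ is the root of $T_r$, and $\D_1,\D_2$ partition $\D\setminus\{C\}$.

For a leaf $x$, the value of $f$ is $1$ if $i=j=x\in W$, and $-\infty$ otherwise. For an inner node $\nu$, split $S$ among the children. Two consecutive vertices of $S$ either lie below the same child or delimit the space between two successive hulls. So $f(\nu,i,j,\D)$ is the maximum of
\begin{equation}\label{eq:dp}
\sum_{s=1}^{t}f(\mu_s,i_s,j_s,\D_s)+\sum_{s=1}^{t-1}g(\D_s',\{v:j_s<v<i_{s+1}\}).
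\end{equation}
Here $\mu_1,\dots,\mu_t$ are distinct children of $\nu$, monotone if $\nu$ is a Q-node. The vertices satisfy $i=i_1\le j_1<i_2\le\dots\le j_t=j$, and the sets $\D_s,\D_s'$ are pairwise disjoint subsets of $\D$. Conversely, every such choice gives a valid pair $S,S'$, by Lemma~\ref{lem:comp} and the definition of consistency.

We maximize~\eqref{eq:dp} by appending one child at a time, from left to right. A state records the current vertex $j_s$ and the components used so far. At a Q-node, it also records the last child and the direction. At a P-node, it records those used children $\mu$ for which the hull of $L(\mu)$ contains $j_s$, and there are at most $2^\omega$ possibilities for this set. This information suffices. Any other used child has a leaf at or before $j_s$, hence no leaf after $j_s$, and so it can neither be chosen again nor re-enter the recorded set.

We process the sets $\D$ by increasing size, computing first $g$ and then $f$ bottom-up. There are $2^{O(c+\omega)}n^{O(1)}$ states and transitions in total. Backtracking from the value of $g$ for all components and $I=V$ gives the desired set.
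\end{proof}

Theorem~\ref{thm:cr} follows from Lemmas~\ref{lem:overlap} and~\ref{lem:dp} with $W=V$. For Theorem~\ref{thm:k}, we must remove the dependence on $c$, since a single edge can cross arbitrarily many components.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Choose greedily a maximal family of disjoint pairs of crossing edges, and let $F$ be its union. Then $|F|\le2k$, and the drawing of $G-F$ is planar. Call a component of $G$ \emph{touched} if it contains an edge of $F$, and let $G_0$ be the union of the touched components. The components of $G_0-F$ are the \emph{pieces}. Each piece contains an end of an edge of $F$, so there are at most $4k$ pieces. By Observation~\ref{obs:alt} applied to $G-F$, an untouched component alternates neither with a piece nor with another untouched component.

For each of the at most $2^{4k}$ unions $W$ of pieces, we build a candidate. First, we compute a largest fixable set $S_0\subseteq W$ in the drawing of $G_0$. This drawing has at most $2k$ components and overlap at most $2k+3$, so Lemma~\ref{lem:dp} needs $2^{O(k)}n^{O(1)}$ time. Second, consider an untouched component $C$. Call $a,b\in C$ \emph{equivalent} if $\{a,b\}$ does not alternate with $W\cap C'$ for any touched component $C'$. This is an equivalence relation, since it says that $a$ and $b$ lie in the same arc of the circle minus $W\cap C'$ for every such $C'$. Let $S_C$ be a largest class. The candidate is the union of $S_0$ and all sets $S_C$. Untouched components are drawn without crossings, so the candidate is fixable by Lemma~\ref{lem:comp}.

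It remains to show that some candidate is optimal. Let $S$ be a maximum fixable set, and let $W$ be the union of the pieces that meet $S$. Then $|S\cap V(G_0)|\le|S_0|$. Let $C$ be untouched, and suppose that $a,b\in S\cap C$ are not equivalent. Then the chord $ab$ separates two vertices $p,p'\in W$ of one touched component $C'$. No piece alternates with $C$, so the pieces of $p$ and $p'$ lie entirely on opposite sides of $ab$. Both contain a vertex of $S$. Hence $S\cap C$ alternates with $S\cap C'$, contrary to Lemma~\ref{lem:comp}. So $S\cap C$ lies in one class, and $|S\cap C|\le|S_C|$. The candidate for $W$ is therefore at least as large as $S$.

Finally, every drawing is $\crs$-almost-planar, which gives the second claim.
\end{proof}

\section{Conclusion and Outlook}
We showed that minimizing the number of moves in a circular untangling is \APX-complete, and that the approximation threshold for the number of fixed vertices is $n^{\Theta(1/\log\log n)}$ unless $\NP\subseteq\SUBEXP$. Both lower bounds hold for trees. We also extended the tractability of almost-planar drawings to $k$-almost-planar drawings, with a dependence on $k$ that is optimal under ETH. Three questions remain open. (i)~What is the best constant ratio for \MinCU, and can the ratio $2$ be achieved for disconnected graphs? (ii)~Is there a $2^{O(\sqrt{\crs})}n^{O(1)}$-time algorithm for any number of components? (iii)~Is the problem fixed-parameter tractable in the number of vertices whose deletion removes all crossings?

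\end{document}
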